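\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmrk}{Remark}[section]
\newtheorem{assum}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Ground states in arbitrary domains]{Ground states of an aggregation model with linear diffusion in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the aggregation energy with linear diffusion on an arbitrary measurable domain, with or without an external potential. Its minimization is governed by one explicit function, which compares each level of the interaction potential with the volume that the corresponding sublevel set cuts out of the domain. For attractive (quasi-convex) potentials that tend to infinity we prove that (i) the infimum of the energy equals the infimum of this function, up to a dimensional multiple of the diffusion parameter, and (ii) a minimizer exists for every bounded perturbation of the potentials if and only if the function tends to infinity, modulo symmetries. The sufficient conditions need no convexity. This extends the existence theorem of Messenger and Fetecau from straight channels to all domains, and closes the gap that their conditions, like those known in free space, leave at critical growth. We also find the exact energy threshold for critical potentials in channels, and we determine which convex domains admit a minimizer without confinement. The main tool is a logarithmic Hardy--Littlewood--Sobolev inequality on general measure spaces.
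\end{abstract}

\maketitle

\section{Introduction}

This paper concerns global minimizers of the free energy
\begin{equation}\label{energy}
\E[\mu]=\frac12\int_D\int_DK(x-y)\,d\mu(x)\,d\mu(y)+\nu\int_D\log\rho\,d\mu+\int_DV\,d\mu
\end{equation}
among probability measures $d\mu=\rho\,dx$ on a set $D\subset\Rd$. The potential $K$ describes pairwise interactions, $V$ is an external field, and $\nu>0$ is the strength of diffusion. Formally, the Wasserstein gradient flow \cite{AGS} of $\E$ is the swarming model
\[
\partial_t\rho=\nu\Delta\rho+\nabla\cdot\big(\rho\,\nabla(K*\rho+V)\big)
\]
with no flux through $\partial D$, and minimizers are its ground states. They can fail to exist because mass collapses, spreads out, or drifts to infinity.

In free space, Carrillo, Delgadino and Patacchini \cite{CDP} showed that the transition between spreading and existence occurs at the growth $2d\nu\log|x|$ of $K$. Messenger and Fetecau \cite{MF} took up domains with boundaries. Their main theorem gives a minimizer in a channel $F\times\R^k$, with $F$ compact and $V=0$, if $K$ is positive and
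\begin{equation}\label{MFcond}
K(x)\ge2(1+\delta)k\nu\log|x|-C\qquad\text{for some }\delta>0.
\end{equation}
They also showed that $\E$ is unbounded below in any domain if $K(x)\le2(1-\delta)f_D\nu\log|x|+C$ at infinity, where $f_D>0$ is the \emph{effective volume dimension} of $D$. For channels, $f_D=k$. Later work treats logarithmic potentials in the plane \cite{DL,DFJ} and Cartan--Hadamard manifolds \cite{FP}.

The lower bounds in these papers rest on the Euclidean logarithmic Hardy--Littlewood--Sobolev (HLS) inequality, which does not detect the volume growth of a general domain. The existence proofs also need the margin $\delta$ to obtain compactness. We remove both restrictions. Our conditions are expressed through the \emph{balance function}
\begin{equation}\label{G}
G(x,t)=\frac t2-\nu\log\int_{\{y\in D\,:\,K(x-y)\le t\}}e^{-V(y)/\nu}\,dy,\qquad x\in\Rd,\ t\in\R .
\end{equation}

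The paper is organized as follows. Section \ref{sect:prelim} fixes the setting. In Section \ref{sect:finite} we prove a logarithmic HLS inequality on arbitrary measure spaces. Its remainder term confines a measure of bounded energy to a single scale, and this gives compactness with no margin. Section \ref{sect:review} reviews earlier results.

Section \ref{sect:non} deals with non-existence. Theorem \ref{twosided} states that, for every $D$ and $V$,
\[
\inf G-(1+\log4)\,\nu\ \le\ \inf\E\ \le\ \inf G+\nu d\log5 .
\]
The lower bound holds for all $K$. The upper bound holds when $K$ has convex sublevel sets, for instance when it is radial and nondecreasing, and an example shows that it fails for general $K$. Another example shows that $f_D$ does not give the threshold in general domains.

Section \ref{sect:exist} contains our main result, Theorem \ref{main}. Suppose that $K$ tends to $+\infty$ at infinity. If $G(x,t)\to+\infty$ as $(x,t)\to\infty$, modulo the symmetries of the problem, then a minimizer exists. If $K$ has convex sublevel sets and this condition fails, then some bounded perturbation of the potentials has no minimizer. So no weaker growth condition is possible. In channels, the theorem replaces \eqref{MFcond} by
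\[
K(x)-2k\nu\log|x|\to+\infty\qquad\text{as }|x|\to\infty ,
\]
and the case $k=d$ improves \cite{CDP}.

When growth does not decide, existence is equivalent to an energy inequality (Theorem \ref{criterion}). This criterion is variational rather than explicit. We compute its threshold for critical potentials in channels (Theorem \ref{critical}), and we give a version in terms of the shape of $D$ at infinity (Theorem \ref{shape}). For potentials of regular, supercritical growth, we find that a convex domain admits a minimizer with $V=0$ exactly when it is the product of a compact set and a linear space (Corollary \ref{convex}).

\section{Preliminaries and Assumptions}\label{sect:prelim}

\subsection*{Notations}
We write $|A|$ for Lebesgue measure, $B_r(x)$ for open balls, $B_r=B_r(0)$, and $s^\pm=\max(\pm s,0)$. Given a probability measure $\mu$, the letters $X,Y$ denote independent random points with law $\mu$. Likewise $X_n,Y_n$ correspond to $\mu_n$.

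\subsection*{Assumptions}
The following two assumptions are always in force.
\begin{assum}[Domain]
$D\subset\Rd$ is a Borel set with $|D|>0$.
\end{assum}
\begin{assum}[Potentials]\label{pot}
$K:\Rd\to[-\infty,\infty]$ is Borel, even and locally integrable. $V:D\to\R$ is Borel, and $\ind De^{-V/\nu}$ is locally integrable.
\end{assum}
Put $S_t=\{z:K(z)\le t\}$. We call $K$ \emph{coercive} if $K(z)\to+\infty$ as $|z|\to\infty$, and \emph{quasi-convex} if every $S_t$ is convex. These properties are assumed only where stated.

\subsection*{The Energy}
Let $m$ be a locally finite Borel measure on $\Rd$. A probability measure $\mu$ has \emph{finite energy} relative to $m$ if $\mu=fm$ and both $K(X-Y)$ and $\log f(X)$ are integrable. We then set
\[
\E_m[\mu]=\tfrac12\,\EE K(X-Y)+\nu\,\EE\log f(X),
\]
and otherwise $\E_m[\mu]=+\infty$. Unless stated otherwise,
\[
dm=\ind De^{-V/\nu}dx,\qquad \E=\E_m,\qquad I=\inf\E .
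\]
This agrees with \eqref{energy} whenever the three integrals there converge. The uniform measure on a bounded subset of $D$ on which $V$ is bounded shows that $I<+\infty$. Dividing $K$ and $V$ by $\nu$ reduces every statement below to the case $\nu=1$, and \emph{all proofs are written for $\nu=1$}.

\subsection*{Symmetries}
Fix a group $\Gamma$ of isometries $g$ of $\Rd$ such that $gD=D$, $V\circ g=V$ and $K(gx-gy)=K(x-y)$. The trivial group is allowed. The energy is $\Gamma$-invariant, and so is the $1$-Lipschitz function $|x|_\Gamma=\inf_{g\in\Gamma}|gx|$.

\subsection*{The Balance Function}
In this notation $G(x,t)=t/2-\nu\log m(x+S_t)\in[-\infty,\infty]$. Define
\[
\Lambda=\inf_{x,t}G(x,t),\qquad
\Lambda_\infty=\lim_{R\to\infty}\ \inf\big\{G(x,t):\max(|x|_\Gamma,|t|)\ge R\big\}.
\]
For $V=0$ these numbers can be estimated by the volume of balls. Let
\[
\Phi_D(r)=\sup_{x\in\Rd}|D\cap B_r(x)|,\qquad H(z)=K(z)-2\nu\log\Phi_D(|z|)\quad(z\ne0).
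\]
Up to a dimensional factor, $\Phi_D$ is the volume function of \cite{MF}, and $f_D=\liminf_{r\to\infty}\log\Phi_D(r)/\log r$. If $K$ is radial and nondecreasing, the sets $S_t$ are balls and $\Lambda=\frac12\inf H$. We call $K$ \emph{supercritical for $D$} if $H$ is bounded below and tends to $+\infty$ both as $|z|\to0$ and as $|z|\to\infty$. Such a $K$ is coercive. If $K$ is bounded below, only the condition at infinity has to be checked.

\begin{lemm}\label{super}
Let $\omega(t)=e^{-t/(2\nu)}\sup_x|D\cap(x+S_t)|$. If $H$ is bounded below, then $\omega$ is bounded. If $K$ is supercritical for $D$, then also $\omega(t)\to0$ as $|t|\to\infty$.
\end{lemm}
\begin{proof}
Since $\Phi_D$ is nondecreasing, the set $\{y\in D:\Phi_D(|y-x|)\le v\}$ has volume at most $v$. So the points $y\in D\cap(x+S_t)$ with $H(y-x)\ge M$ have total volume at most $e^{(t-M)/2}$. This proves the first claim. If $K$ is supercritical, then for any $M$ we have $H\ge M$ outside a compact annulus $N\not\ni0$, and $K$ is bounded below on $N$. Hence $\omega(t)\le e^{-M/2}+e^{-t/2}|N|\ind{\{t\ge\inf_NK\}}$, and the last term tends to zero as $|t|\to\infty$.
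\end{proof}

\section{Measures of Finite Energy}\label{sect:finite}

Let $(\Omega,m)$ be any $\sigma$-finite measure space. Let $W:\Omega\times\Omega\to[-\infty,\infty]$ be symmetric and measurable, and suppose that for some $\lambda\in\R$
\begin{equation}\label{level}
m\{y:W(x,y)\le s\}\le e^{s-\lambda}\qquad\text{for all }x\in\Omega,\ s\in\R .
\end{equation}
This says that $e^{-W}$ lies in weak $L^1$ in each variable, a type of hypothesis familiar from the weak Young inequality. For a probability measure $\mu=fm$ and $0<\beta<1$, put
\[
\xi=\log f(X),\qquad\eta=\log f(Y),\qquad Z_\beta=W(X,Y)+\beta\min(\xi,\eta)+(1-\beta)\max(\xi,\eta).
\]

\begin{lemm}\label{weak}
For every $s\in\R$ we have $\PP(Z_\beta\le s)\le\frac2{1-\beta}\,e^{s-\lambda}$.
\end{lemm}
\begin{proof}
By symmetry, $\PP(Z_\beta\le s)\le2\,\PP(Z_\beta\le s,\ \eta\le\xi)$. Fix $x$ with $a=f(x)\in(0,\infty)$ and let
\[
A=\{y:0<f(y)\le a,\ W(x,y)+\beta\log f(y)+(1-\beta)\log a\le s\}.
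\]
If $y\in A$ and $f(y)>u>0$, then $W(x,y)\le s-\beta\log u-(1-\beta)\log a$. By \eqref{level},
\[
\mu(A)=\int_0^am(A\cap\{f>u\})\,du\le e^{s-\lambda}a^{\beta-1}\int_0^au^{-\beta}\,du=\frac{e^{s-\lambda}}{1-\beta}.
\]
Now integrate over $x$ with respect to $\mu$.
\end{proof}

\begin{thm}[Logarithmic HLS inequality on measure spaces]\label{HLS}
Assume \eqref{level}, and suppose that $W(X,Y)^+$ and $\xi^+$ are integrable. Then $W(X,Y)$ and $\xi$ are integrable, and
\begin{equation}\label{hls}
\iint W\,d\mu\,d\mu+\int f\log f\,dm\ \ge\ \lambda-1-\log4 .
\end{equation}
If the left side is at most $M$, then $\tau=-\EE\xi$ satisfies
\begin{equation}\label{scale}
\EE|\xi+\tau|+\EE|W(X,Y)-\tau|\le C,
\end{equation}
where $C$ depends only on $M$ and $\lambda$.
\end{thm}
\begin{proof}
If a random variable $Z$ satisfies $\PP(Z\le s)\le e^{s-c}$ for all $s$, then
\begin{equation}\label{layer}
\EE(c-Z)^+=\int_{-\infty}^c\PP(Z\le s)\,ds\le1 .
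\end{equation}
Write $W$ for $W(X,Y)$. By Lemma \ref{weak}, \eqref{layer} applies to $Z_{1/2}=W+\frac12(\xi+\eta)$ with $c=\lambda-\log4$. The integrability claim follows from
\[
W^-+\tfrac12(\xi^-+\eta^-)\le W^++\tfrac12(\xi^++\eta^+)+Z_{1/2}^- .
\]
The left side of \eqref{hls} equals $\EE Z_{1/2}$, which is at least $c-1$.

Now suppose $\EE Z_{1/2}\le M$. By \eqref{layer}, $\EE|Z_{1/2}|$ is bounded in terms of $M$ and $\lambda$. We also apply \eqref{layer} to $Z_{3/4}=Z_{1/2}-\frac14|\xi-\eta|$, with $c=\lambda-\log8$. Together with Jensen's inequality this gives
\[
\EE|\xi+\tau|\le\EE|\xi-\eta|\le4(M-\lambda+1+\log8).
\]
Since $W-\tau=Z_{1/2}-\frac12(\xi+\tau)-\frac12(\eta+\tau)$, we obtain \eqref{scale}.
\end{proof}

From now on $\Omega=\Rd$ and $W(x,y)=K(x-y)/2$. For $\nu=1$, condition \eqref{level} says exactly that $G\ge\lambda$. In particular, if $\Lambda>-\infty$, the convention $\E=+\infty$ of Section \ref{sect:prelim} never discards a measure of energy $-\infty$.

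The entropy alone is not lower semicontinuous when $m$ has infinite mass. The next lemma shows that the attraction between the tail of a measure and its bulk makes up for the entropy of the tail.

\begin{lemm}\label{tail}
Let $\nu=1$ and let $\mu=fm$ have finite energy relative to a locally finite measure $m$. Let $A\subset B$ be Borel sets with $\mu(A)\ge\frac34$, and put $\eps=\mu(B^c)$. Suppose that $J>0$ and $\int_{B^c}e^{-\frac32W^+(x,y)}dm(y)\le J$ for all $x\in A$. Then
\[
\iint W^+d\mu\,d\mu+\int\log f\,d\mu\ \ge\ \iint_{B\times B}W^+d\mu\,d\mu+\int_B\log f\,d\mu+\eps\log\frac\eps J .
\]
\end{lemm}
\begin{proof}
For $x\in A$, Jensen's inequality gives $\int_{B^c}\big(\frac32W^+(x,y)+\log f(y)\big)d\mu(y)\ge\eps\log(\eps/J)$. Average this over $x\in A$ with respect to $\mu$. Since $3/(2\mu(A))\le2$, we get
\[
2\iint_{A\times B^c}W^+d\mu\,d\mu+\int_{B^c}\log f\,d\mu\ge\eps\log\frac\eps J .
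\]
The claim follows because $A\times B^c$, $B^c\times A$ and $B\times B$ are disjoint.
\end{proof}

In the following compactness result the reference measure may vary. This is needed in Section \ref{sub:shape}.

\begin{prop}\label{compact}
Let $\nu=1$ and let $K$ be coercive. Let $m_1,m_2,\dots$ and $m_\infty$ be measures dominated by a locally finite measure $m_0$, with $m_n(A)\to m_\infty(A)$ for all bounded Borel sets $A$. Assume that $m_n(x+S_t)\le e^{t/2-\lambda}$ for all $n\ge1$, $x$ and $t$. Suppose that $\E_{m_n}[\mu_n]\to M\in\R$ and that, for some $R,c>0$ and all $n$,
\begin{equation}\label{anchor}
\mu_n(B_R)\ge c,\qquad\PP\big(|K(X_n-Y_n)|\le R\big)\ge c .
\end{equation}
Then a subsequence of $\mu_n$ converges setwise to a probability measure $\mu$ with $\E_{m_\infty}[\mu]\le M$.
\end{prop}
\begin{proof}
We may assume that all the energies are finite. Write $\mu_n=f_nm_n$ and $W_n=W(X_n,Y_n)$, and define $\xi_n,\eta_n,\tau_n,Z_{\beta,n}$ as above.

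\emph{Step 1: Convergence.} By \eqref{scale} and \eqref{anchor}, $c(|\tau_n|-R/2)\le\EE|W_n-\tau_n|$ is bounded. So $\tau_n$ is bounded, and
\[
\EE|\xi_n|+\EE|W_n|\le C .
\]
For Borel sets $A$, for $T>1$ and for large $L$, Markov's inequality gives
\[
\mu_n(A)\le Tm_n(A)+\frac C{\log T},\qquad
c\,\mu_n(B_L^c)\le\PP(|X_n-Y_n|\ge L-R)\le\frac{2C}{\inf_{|z|\ge L-R}K(z)} .
\]
Thus the densities $d\mu_n/dm_0$ are uniformly integrable and tight. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1(m_0)$ to the density of a probability measure $\mu$. The first inequality shows that $\mu=fm_\infty$ for some $f$.

The densities of $\mu_n\otimes\mu_n$ are also uniformly integrable and tight, and testing on rectangles identifies their weak limit. Hence $\iint\phi\,d\mu_nd\mu_n\to\iint\phi\,d\mu\,d\mu$ for every bounded Borel function $\phi$. By truncation, $\iint\phi\,d\mu\,d\mu\le\liminf\iint\phi\,d\mu_nd\mu_n$ for every Borel $\phi\ge0$. In particular $W\in L^1(\mu\otimes\mu)$.

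\emph{Step 2: The negative part of $W$.} For $0<\beta<1$,
\[
W_n^-\le Z_{\beta,n}^-+\min(\xi_n,\eta_n)^++(1-\beta)(|\xi_n|+|\eta_n|).
\]
For fixed $\beta$, the first term is uniformly integrable by Lemma \ref{weak}. So is the second, because independence gives $\PP(\min(\xi_n,\eta_n)>s)\le(C/s)^2$. The third has mean at most $2C(1-\beta)$. Letting $\beta\to1$ shows that $W_n^-$ is uniformly integrable. Therefore $\EE W_n^-\to\iint W^-d\mu\,d\mu$.

\emph{Step 3: The entropy on bounded sets.} Let $A$ be a bounded Borel set and $f^T=\max(1/T,\min(f,T))$. From $u\log u\ge u(1+\log v)-v$ we get
\[
\liminf_n\int_A\log f_n\,d\mu_n\ge\int_A(1+\log f^T)\,d\mu-\int_Af^T\,dm_\infty .
\]
As $T\to\infty$, the right side tends to $\int_A\log f\,d\mu$. Taking $A=B_L\cap\{f>1\}$ and letting $L\to\infty$ shows that $\int(\log f)^+d\mu\le C$. The sets $S_t$ are bounded, so $m_\infty$ also satisfies \eqref{level}. By Theorem \ref{HLS}, $\mu$ has finite energy relative to $m_\infty$.

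\emph{Step 4: The tail.} For all $x$ and $n$,
\[
\int e^{-\frac32W^+(x,y)}dm_n(y)=\frac32\int_0^\infty e^{-\frac32s}\,m_n(x+S_{2s})\,ds\le3e^{-\lambda}=:J .
\]
Take $L$ with $\eps_L=\mu(B_L^c)<\frac14$. Apply Lemma \ref{tail} to $\mu_n$ with $A=B=B_L$, and let $n\to\infty$. Steps 1--3 give
\[
M\ge\iint_{B_L\times B_L}W^+d\mu\,d\mu-\iint W^-d\mu\,d\mu+\int_{B_L}\log f\,d\mu+\eps_L\log\frac{\eps_L}J .
\]
The right side tends to $\E_{m_\infty}[\mu]$ as $L\to\infty$.
\end{proof}

\section{Review: Earlier Conditions for Existence}\label{sect:review}

For $D=\Rd$, $V=0$ and positive $K$ differentiable away from the origin, \cite[Theorem 6.1]{CDP} gives a minimizer if $\liminf_{|x|\to\infty}x\cdot\nabla K>2d\nu$, and gives $I=-\infty$ if $\limsup_{|x|\to\infty}x\cdot\nabla K<2d\nu$. The results of Messenger and Fetecau quoted in the introduction are \cite[Theorems 6.1 and 5.1]{MF}. For other domains, \cite[Theorems 6.3 and 6.4]{MF} give minimizers under confinement or periodicity. These two theorems require the free-space growth $2(1+\delta)d\nu\log|x|$, however thin the domain is.

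Dolbeault, Frank and Jeanjean \cite{DFJ}, extending \cite{DL}, consider $D=\R^2$ with $K$ and $V$ multiples of $\log|x|$ and $\log(1+|x|^2)$. In the attractive case they find the exact range of boundedness, and they compute the infimum on a borderline where it is not attained. Fetecau and Park \cite{FP} transfer the Euclidean logarithmic HLS inequality to Cartan--Hadamard manifolds, and prove existence under strict inequalities on the growth coefficients. On compact spaces, Berman \cite{Ber} studies such free energies for general kernels and reference measures. He assumes uniform exponential integrability of the kernel, again with a margin. Condition \eqref{level} is a weak-type endpoint of that assumption.

We will use two published inequalities. The first is needed only in Section \ref{sub:critical}.

\begin{lemm}[Carlen--Loss \cite{CL}, Beckner \cite{Bec}]\label{CL}
Among probability densities $\sigma$ on $\R^k$ with $\sigma\log\sigma$ and $\sigma\log(1+|u|^2)$ integrable, the functional
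\[
\int\sigma\log\sigma\,du+k\iint\log|u-u'|\,\sigma(u)\sigma(u')\,du\,du'
\]
has a finite minimum $c_k$. It is attained by the density $\sigma_*$ proportional to $(1+|u|^2)^{-k}$.
\end{lemm}

\begin{lemm}[Simons {\cite[Lemma 2]{Sim}}]\label{Simons}
Let $(h_j)$ be a uniformly bounded sequence of real functions on a set $\mathcal X$. Suppose that $\sum_ja_jh_j$ attains its supremum on $\mathcal X$ whenever $a_j\ge0$ and $\sum_ja_j=1$. Then
\[
\sup_{\mathcal X}\,\limsup_jh_j\ \ge\ \inf\Big\{\sup_{\mathcal X}h:\ h\text{ is a finite convex combination of the }h_j\Big\}.
\]
\end{lemm}

\section{Non-existence of Global Minimizers}\label{sect:non}

\subsection{Unboundedness from Below}

\begin{lemm}\label{test}
Let $K$ be quasi-convex and $0<v<m(x+S_t)$. Then there is a bounded Borel set $A\subset D\cap(x+S_t)$ with $A-A\subset S_t$ and $m(A)\ge5^{-d}v$, such that $\mu_A=\ind Am/m(A)$ has finite energy and
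\[
\E[\mu_A]\le t/2-\nu\log v+\nu d\log5 .
\]
\end{lemm}
\begin{proof}
Let $S=S_t\cap B_L$ and $A_0=\{y\in D\cap(x+S):|V(y)|\le L\}$, with $L$ so large that $m(A_0)>v$. The set $S$ is bounded, convex, symmetric and of positive volume. So its gauge is a norm, with $\{\|z\|<1\}\subset S\subset\{\|z\|\le1\}$.

Choose a maximal family of points of $x+S$ whose mutual distances in this norm are at least $\frac12$. The open balls of radius $\frac14$ about them are disjoint and lie in a ball of radius $\frac54$, so there are at most $5^d$ points. The open balls of radius $\frac12$ about them cover $A_0$. One of these meets $A_0$ in a set $A$ with $m(A)\ge5^{-d}v$, and $A-A\subset S$.

The measure $\mu_A$ has bounded support and bounded Lebesgue density, so $K(X-Y)$ is integrable. Finally, $\E[\mu_A]\le t/2-\log m(A)$.
\end{proof}

\begin{thm}[Two-sided bound]\label{twosided}
We always have $I\ge\Lambda-(1+\log4)\nu$. If $K$ is quasi-convex, then also $I\le\Lambda+\nu d\log5$, so that $\E$ is bounded below if and only if $G$ is.
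\end{thm}
\begin{proof}
If $\Lambda>-\infty$, apply \eqref{hls} with $\lambda=\Lambda$. For the upper bound, let $v\uparrow m(x+S_t)$ in Lemma \ref{test} and take the infimum over $x$ and $t$.
\end{proof}

For $V=0$ and radial nondecreasing $K$, the energy is therefore bounded below exactly when
\begin{equation}\label{radial}
K(z)\ge2\nu\log\Phi_D(|z|)-C\qquad\text{for some $C$ and all }z\ne0 .
\end{equation}

\subsubsection*{Examples}
\begin{enumerate}[leftmargin=*]
\item \emph{The effective volume dimension does not give the threshold.} Let $d\ge2$ and $r_j=2^{j!}$. Put $\eps_n=r_{2j}^{-d}$ for $r_{2j-1}\le n<r_{2j+1}$. Let $D$ be the union of the shells $\{n\le|x|\le n+\eps_n\}$, $n\ge2$, and the horn $\{x_1\ge0,\ |(x_2,\dots,x_d)|\le e^{-x_1}\}$. This set is closed and connected. A ball of radius $r\ge1$ meets $O(r)$ shells, and it meets the $n$th in volume $O(\eps_nr^{d-1})$. Hence
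\[
\Phi_D(r_{2j})\le Cr_{2j-1}^d=Cr_{2j}^{\,d/(2j)},
\]
and $f_D=0$. On the other hand, balls centred at the origin give
\[
\Phi_D(r_{2j+1})\ge c\,r_{2j}^{-d}r_{2j+1}^d=c\,r_{2j+1}^{\,d-d/(2j+1)}.
\]
By \eqref{radial}, the energy with $V=0$ and $K=2a\nu\log(1+|x|)$, $a>0$, is bounded below only for $a\ge d$.

\item \emph{Quasi-convexity cannot be dropped from the upper bound.} Let $D=\R$, $V=0$ and $\nu=1$. Put $K=\log(1+|x|)$ on $[\frac25,\frac35]+\mathbb Z$ and $K=x^2$ elsewhere. Then $|S_t|\ge ce^t$ for large $t$, so $\Lambda=\Lambda_\infty=-\infty$. Write a density of finite energy as $\sum_{j=0}^2p_j\rho_j$, where $\rho_j$ is a probability density on $[\frac j3,\frac{j+1}3)+\mathbb Z$. Within each of these three sets, $K(x-y)=(x-y)^2$. Jensen's inequality gives $p\operatorname{Var}\rho_j+\int\rho_j\log\rho_j\ge\frac12\log(p/\pi)$ for $p>0$. Since $K\ge0$,
\[
\E\ge\sum_jp_j\Big(p_j\operatorname{Var}\rho_j+\int\rho_j\log\rho_j+\log p_j\Big)\ge-\tfrac32\log3-\tfrac12\log\pi .
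\]
\end{enumerate}

\subsection{Escape to a Larger Domain}\label{sub:escape}

Here $V=0$. Let $\Theta(D)$ be the set of nonzero weak-* limits in $L^\infty(\Rd)$ of sequences $\ind{D-x_n}$ with $|x_n|\to\infty$. For $\theta\in\Theta(D)$, write $\E_\theta$ for the energy relative to $\theta\,dx$, and $I(\theta)=\inf\E_\theta$.

\begin{lemm}\label{limit}
For every $\theta\in\Theta(D)$ we have $I\le I(\theta)$.
\end{lemm}
\begin{proof}
Let $d\mu=f\theta\,dx$ have finite energy. The energies of its normalized restrictions to $B_T\cap\{f\le T\}$ tend to $\E_\theta[\mu]$ as $T\to\infty$. So we may assume that $f$ is bounded and has bounded support. Put $\rho_n=f\ind{D-x_n}/z_n$, where $z_n=\int_{D-x_n}f\to1$. The functions $f\log f$ and $K(x-y)f(x)f(y)$ are Lebesgue integrable, and $\ind{D-x_n}\otimes\ind{D-x_n}\to\theta\otimes\theta$ weakly-*. Hence $I\le\E[\rho_n(\cdot-x_n)]\to\E_\theta[\mu]$.
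\end{proof}

We borrow a computation from the proof of \cite[Theorem 3.1]{MF}. Let $\nu=1$, let $\mu=fm$ have finite energy relative to some $m$, and let $A$ satisfy $\mu(A)=0$ and $0<m(A)<\infty$. Put $\mu_A=\ind Am/m(A)$. Expanding the energy gives, for $0<\alpha<1$,
\begin{equation}\label{add}
\E_m[(1-\alpha)\mu+\alpha\mu_A]\le\E_m[\mu]+\alpha\Big(C_0+\log\frac\alpha{m(A)}\Big),
\end{equation}
where $C_0$ is any upper bound for $\iint|K(x-y)|\,d(\mu+\mu_A)\,d(\mu+\mu_A)+\int|\log f|\,d\mu$.

To keep $C_0$ finite we need a mild hypothesis. We call $K$ \emph{regular} if it is coercive and $K(x+z)\le CK(x)$ for all $|z|\le1$ and all sufficiently large $|x|$. Logarithms, powers and $e^{|x|}$ are regular. If $\mu$ has finite energy, then $K(x_0-\cdot)\in L^1(\mu)$ for some $x_0$. For regular $K$ and each $r$, iterating the inequality shows that
\begin{equation}\label{far}
\sup_{x\in B_r}\int_{B_L^c}|K(x-y)|\,d\mu(y)<\infty\qquad\text{for large }L .
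\end{equation}

\begin{thm}[Non-existence by escape]\label{escape}
Let $V=0$ and let $K$ be regular. If some $\theta\in\Theta(D)$ equals $1$ almost everywhere on $D$ and satisfies $\int_{D^c}\theta>0$, then $\E$ has no global minimizer.
\end{thm}
\begin{proof}
A minimizer $\mu$ would satisfy $\E_\theta[\mu]=I\le I(\theta)$, so it would minimize $\E_\theta$. Choose a bounded set $A\subset D^c$ with $\int_A\theta>0$, and apply \eqref{add} with $dm=\theta\,dx$. The measure $\mu_A$ has bounded density and bounded support. By \eqref{far} and the local integrability of $K$, we can take $C_0<\infty$. A small $\alpha$ then lowers $\E_\theta$, which is a contradiction.
\end{proof}

For example, removing an obstacle of positive finite volume from $\Rd$ or from an infinite channel destroys existence for every regular $K$ and every $\nu$.

\section{Existence of Global Minimizers}\label{sect:exist}

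\subsection{A Necessary and Sufficient Condition in Arbitrary Domains}

We say that a sequence $\mu_n$ of measures of finite energy \emph{vanishes} if
\[
\PP\big(|X_n|_\Gamma<R,\ |K(X_n-Y_n)|<R\big)\to0\qquad\text{for every }R .
\]
Let $I_\infty$ be the infimum of $\liminf\E[\mu_n]$ over all vanishing sequences, with $I_\infty=+\infty$ if there are none. The idea of comparing $I$ with such a level comes from Lions' concentration-compactness method \cite{Lio}. Because of Proposition \ref{compact}, no splitting of mass has to be considered here.

\begin{thm}[Existence criterion]\label{criterion}
Let $K$ be coercive and $\Lambda>-\infty$. Then $\E$ has a global minimizer if and only if some $\mu$ of finite energy satisfies $\E[\mu]\le I_\infty$. Moreover, $I_\infty\ge\Lambda_\infty-(1+\log4)\nu$. If $K$ is quasi-convex, then also $I_\infty\le\Lambda_\infty+\nu d\log5$.
\end{thm}
\begin{proof}
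\emph{Step 1: The criterion.} The number $I$ is finite by Theorem \ref{twosided}. Since $I\le I_\infty$, the condition is necessary. Conversely, suppose that $\E[\mu]\le I_\infty$ and that $\mu$ is not itself a minimizer. Then $I<I_\infty$, so a minimizing sequence $\mu_n$ does not vanish. Along a subsequence, $\PP(|X_n|_\Gamma<R,\ |K(X_n-Y_n)|<R)\ge c>0$ for some $R$. By Fubini's theorem there are points $x_n$ with $|x_n|_\Gamma<R$ and $\mu_n(x_n+S_R)\ge c$. After moving $\mu_n$ by an element of $\Gamma$, we have $|x_n|<R$. As $S_R$ is bounded, \eqref{anchor} holds with a larger $R$. Proposition \ref{compact}, with all reference measures equal to $m$, gives a minimizer.

\emph{Step 2: The lower bound.} Let $\lambda<\Lambda_\infty$ be real. Choose $R$ such that $G(x,t)\ge\lambda$ whenever $\max(|x|_\Gamma,|t|)\ge R$. Put
\[
N=\{(x,y):|K(x-y)|<R,\ \min(|x|_\Gamma,|y|_\Gamma)<R\},
\]
and let $\widetilde W$ equal $+\infty$ on $N$ and $W$ elsewhere. We claim that $\{y:2\widetilde W(x,y)\le t\}$ has $m$-measure at most $e^{t/2-\lambda}$ for all $x$ and $t$. This is clear if $\max(|x|_\Gamma,|t|)\ge R$. Otherwise the set lies in $x+S_{-R}$, whose measure is at most $e^{-R/2-\lambda}\le e^{t/2-\lambda}$.

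Let $\mu_n$ vanish, so that $\PP((X_n,Y_n)\in N)\to0$. Lemma \ref{weak}, applied to $\widetilde W$ and to $W$, gives
\[
\limsup_n\PP(Z_{1/2,n}\le s)\le4e^{s-\lambda},\qquad\PP(Z_{1/2,n}\le s)\le4e^{s-\Lambda}.
\]
The second bound allows us to use Fatou's lemma in the integral in \eqref{layer}, with $c=\lambda-\log4$. We obtain $\liminf\E[\mu_n]=\liminf\EE Z_{1/2,n}\ge\lambda-1-\log4$.

\emph{Step 3: The upper bound.} Let $K$ be quasi-convex and $\Lambda_\infty<\infty$. Choose $(x_n,t_n)$ with $\max(|x_n|_\Gamma,|t_n|)\to\infty$ and $G(x_n,t_n)\to\Lambda_\infty$. Lemma \ref{test} with $v=(1-\frac1n)m(x_n+S_{t_n})$ gives sets $A_n$ such that $\mu_n=\mu_{A_n}$ satisfies $\limsup\E[\mu_n]\le\Lambda_\infty+d\log5$. We show that a subsequence has one of the properties
\begin{align}
\PP(|K(X_n-Y_n)|<R)&\to0\quad\text{for every }R,\label{typeA}\\
\PP(|X_n|_\Gamma<R)&\to0\quad\text{for every }R.\label{typeB}
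\end{align}
Either property implies that it vanishes.

If $t_n\to-\infty$, then \eqref{typeA} holds because $A_n-A_n\subset S_{t_n}$. If $t_n\to+\infty$, then $m(A_n)\to\infty$, since $G(x_n,t_n)$ is bounded. In this case $\PP(K(X_n-Y_n)\le R)\le e^{R/2-\Lambda}/m(A_n)$ gives \eqref{typeA}. If $t_n$ is bounded, then $|x_n|_\Gamma\to\infty$ and the sets $S_{t_n}$ are uniformly bounded, so \eqref{typeB} holds.
\end{proof}

A \emph{perturbation of size $b$} is a $\Gamma$-invariant pair $(\widetilde K,\widetilde V)$ that satisfies Assumption \ref{pot}, with $K-b\le\widetilde K\le K+b$ and $|\widetilde V-V|\le b$. Its balance function satisfies $\widetilde G(x,t)\ge G(x,t+b)-\frac32b$, and the same holds with the roles exchanged. So a bounded perturbation changes $\Lambda$ and $\Lambda_\infty$ by a bounded amount. It does not change the measures of finite energy or the vanishing sequences.

\begin{thm}[Main theorem]\label{main}
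Let $K$ be coercive.
\begin{enumerate}[label=(\roman*)]
\item If $\Lambda_\infty=+\infty$, then $\E$ has a global minimizer.
\item If $\Lambda_\infty=-\infty$ and $K$ is quasi-convex, then $\E$ is unbounded below.
\item If $\Lambda_\infty$ is finite and $K$ is quasi-convex, then $\E$ is bounded below. Some bounded perturbation has no global minimizer, and there are arbitrarily small perturbations that have one.
\end{enumerate}
In particular, for coercive quasi-convex $K$, every bounded perturbation has a global minimizer if and only if $\Lambda_\infty=+\infty$.

In (iii) one can take $\widetilde K=\varphi\circ K$ with $\varphi$ continuous and strictly increasing, so that $\widetilde K$ has the same family of sublevel sets as $K$. One can take $\widetilde V-V$ continuous, and $\widetilde V=V$ if $|x|_\Gamma$ is bounded on $D$.
\end{thm}
\begin{proof}
\emph{Step 1: Parts (i) and (ii).} If $\max(|x|_\Gamma,|t|)<R$, then $m(x+S_t)\le m(B_R+S_R)<\infty$ by invariance. So $G$ is bounded below on this region, and $\Lambda>-\infty$ if and only if $\Lambda_\infty>-\infty$. Part (i) now follows from Theorem \ref{criterion}, since $I_\infty=+\infty$. Part (ii) and the first claim of (iii) follow from Theorem \ref{twosided}.

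For the rest of (iii), define
\[
\chi_j(s)=(1-|s|/j)^+,\qquad\psi_j(x)=\min\{1,(2-|x|_\Gamma/j)^+\},
\]
and put $u_j[\mu]=\EE\chi_j(K(X-Y))$ and $w_j[\mu]=\EE\psi_j(X)$. For each $\mu$ of finite energy, these numbers lie in $[0,1]$ and tend to $1$ as $j\to\infty$.

\emph{Step 2: A perturbation without a minimizer.} We use Simons' inequality, in the spirit of the variational forms of James' theorem \cite{OR}. Step 3 of the previous proof gives a sequence $\mu_n$ with $E_1=\sup_n\E[\mu_n]<\infty$ that satisfies \eqref{typeA} or \eqref{typeB}. Fix $M>E_1-I$ and let $\mathcal X=\{\mu:\E[\mu]\le I+M\}$. This set contains every $\mu_n$.

Suppose that \eqref{typeA} holds. The functions $h_j=-\E-Mu_j$, $j>2M$, are uniformly bounded on $\mathcal X$, and $\sup_{\mathcal X}\lim_jh_j=-I-M$. For each $j$ we have $u_j[\mu_n]\to0$. So every finite convex combination $h$ of the $h_j$ satisfies $\sup_{\mathcal X}h\ge-E_1>-I-M$. By Lemma \ref{Simons}, there are $a_j\ge0$ with sum $1$ such that
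\[
\widetilde\E=\E+M\sum_ja_ju_j
\]
has no minimizer on $\mathcal X$. A global minimizer of $\widetilde\E$ would satisfy $\E\le\inf\widetilde\E\le I+M$ and would lie in $\mathcal X$. So there is none. Finally, $\widetilde\E$ is the energy of $(\varphi\circ K,V)$ with $\varphi(s)=s+2M\sum_ja_j\chi_j(s)$. This function is strictly increasing because $j>2M$.

If \eqref{typeB} holds, use $w_j$ in place of $u_j$. The resulting perturbation is $(K,\,V+M\sum_ja_j\psi_j)$. This case cannot occur when $|x|_\Gamma$ is bounded on $D$.

\emph{Step 3: A small perturbation with a minimizer.} Let $0<\delta<\frac12$. Choose $\mu$ with $\E[\mu]<I+\delta/2$, and then $j$ with $u_j[\mu]+w_j[\mu]>\frac32$. The pair $\widetilde K=K-2\delta\chi_j(K)$, $\widetilde V=V+\delta(1-\psi_j)$ has energy
\[
\widetilde\E=\E+\delta(1-u_j-w_j),
\]
so $\widetilde\E[\mu]<I$. Along a vanishing sequence,
\[
u_j[\mu_n]+w_j[\mu_n]-1\le\EE\big[\chi_j(K(X_n-Y_n))\,\psi_j(X_n)\big]\to0 .
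\]
Hence $\widetilde I_\infty\ge I$, and Theorem \ref{criterion} gives a minimizer of $\widetilde\E$. If $|x|_\Gamma$ is bounded on $D$, take $j$ so large that $\psi_j=1$ on $D$.
\end{proof}

\begin{corr}\label{periodic}
Let $K$ be supercritical for $D$. Suppose that $V$ is bounded below and that $V(x)\to+\infty$ as $|x|_\Gamma\to\infty$ in $D$. (The last condition is void if $|x|_\Gamma$ is bounded on $D$.) Then $\E$ has a global minimizer, and the three integrals in \eqref{energy} converge for it.
\end{corr}
\begin{proof}
We have $G(x,t)\ge-\log\omega(t)+\inf_{D\cap(x+S_t)}V$. By Lemma \ref{super}, the first term is bounded below and tends to $+\infty$ as $|t|\to\infty$. The second is bounded below and tends to $+\infty$ as $|x|_\Gamma\to\infty$ with $t$ bounded. So $\Lambda_\infty=+\infty$, and a minimizer $\mu=fm$ exists. Its density $\rho=fe^{-V}$ satisfies $(\log\rho)^+\in L^1(\mu)$. Theorem \ref{HLS} for the measure $\ind D\,dx$ gives $\log\rho\in L^1(\mu)$, and hence $V\in L^1(\mu)$.
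\end{proof}

\begin{rmrk}
Corollary \ref{periodic} contains \cite[Theorems 6.1, 6.3 and 6.4]{MF}. For the first of these, note that $\Phi_D(r)\le|F|(2r)^k$ when $D=F\times\R^k$, and that $K$ may be redefined outside $D-D$. The corollary also applies with $V=0$ to periodically corrugated or perforated channels, and to helical tubes when $K$ is radial. Its growth condition is optimal in every domain. Indeed, if $V=0$, $K$ is radial, nondecreasing and coercive, and $\liminf_{|z|\to\infty}H(z)<\infty$, then taking $t=K(z)$ shows that $\Lambda_\infty<\infty$.
\end{rmrk}

\begin{rmrk}
Short-range repulsion does not affect the three cases of Theorem \ref{main}. Let $K=K_0+K_1$, where both terms are even and $\Gamma$-invariant, $K_0$ is coercive and quasi-convex, and $0\le K_1\in L^1(\Rd)$. Suppose that $K_0$ and $V$ are bounded below. Then the conclusions of (i)--(iii) hold for $K$, with $\Lambda_\infty$ computed from $K_0$. To see this, note that adding $K_1$ can only increase $G$. The test measures for $K_0$ in (ii) and (iii) have $t_n\ge\inf K_0$ and $G(x_n,t_n)$ bounded above. So $m(A_n)$ stays away from zero, their Lebesgue densities are uniformly bounded, and $K_1$ adds a bounded amount to their energies. They still satisfy \eqref{typeA} or \eqref{typeB}, and the rest of the proof does not use quasi-convexity.
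\end{rmrk}

\subsection{Critical Growth in Channels}\label{sub:critical}

We now treat the endpoint $\delta=0$ of \eqref{MFcond}. As in the Brezis--Nirenberg problem \cite{BN}, lower-order terms decide, and we test with rescaled extremals of a sharp inequality.

\begin{thm}\label{critical}
Let $V=0$ and $D=F\times\R^k$, where $1\le k<d$ and $F\subset\R^{d-k}$ is bounded. Suppose that $K$ is bounded below and that $K(z)=2k\nu\log|z|+\ell+h(z)$, where $\ell\in\R$ and $h(z)\to0$ as $|z|\to\infty$. Then $\E$ has a global minimizer if and only if some $\mu$ satisfies
\[
\E[\mu]\le I_*:=\ell/2+\nu c_k-\nu\log|F| .
\]
In particular:
\begin{enumerate}[label=(\roman*)]
\item If $h\ge0$, then $I=I_*$ and there is no minimizer. An example is $K(z)=k\nu\log(1+|z|^2)$.
\item If $h(z)\le-c|z|^{-\alpha}$ for large $|z|$, where $c>0$ and $0<\alpha<\min(k,2)$, then a minimizer exists.
\end{enumerate}
\end{thm}
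\begin{proof}
We may take $\ell=0$. Write $x=(\overline x,\widetilde x)\in\R^{d-k}\times\R^k$, and let $\Gamma$ be the group of translations along $\R^k$. By Lemma \ref{super}, $\Lambda>-\infty$.

\emph{Step 1: $I_\infty\ge I_*$.} Let $\rho$ have finite energy and let $\sigma$ be its marginal on $\R^k$. As in \cite{MF}, Jensen's inequality gives $\sigma\log(\sigma/|F|)\le\int_F\rho\log\rho\,d\overline x$. So $(\sigma\log\sigma)^+$ is integrable. The growth of $K$ makes $\sigma\log(1+|u|^2)$ integrable, and hence also $(\sigma\log\sigma)^-$. Lemma \ref{CL} yields
\begin{equation}\label{marg}
\int_D\rho\log\rho+k\,\EE\log|\widetilde X-\widetilde Y|\ge I_* .
\end{equation}
Given $\eps>0$, choose $R_0>1$ with $h(z)\ge-2\eps$ for $|z|\ge R_0$, and choose $R>\max(|\inf K|,2k\log R_0)$. Then
\[
\tfrac12K(z)\ge k\log|\widetilde z|-\eps-R\,\ind{\{|K(z)|<R\}}\qquad\text{for all }z .
\]
Since $|x|_\Gamma$ is bounded on $D$, every vanishing sequence satisfies \eqref{typeA}. So \eqref{marg} gives $I_\infty\ge I_*-\eps$.

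\emph{Step 2: $I\le I_*$.} Let $\mu_L$ be the law of $(\overline X,LU)$, where $\overline X$ is uniform on $F$ and $U$ is independent with density $\sigma_*$. Let $(\overline Y,U')$ be an independent copy of $(\overline X,U)$. Then
\begin{equation}\label{expand}
\E[\mu_L]=I_*+\frac k2\,\EE\log\Big(1+\frac{|\overline X-\overline Y|^2}{L^2|U-U'|^2}\Big)+\frac12\,\EE h(X-Y).
\end{equation}
For $0<\gamma<\min(k,2)$ we have $\log(1+s^2)\le Cs^\gamma$ and $\EE|U-U'|^{-\gamma}<\infty$. So the middle term is $O(L^{-\gamma})$. The density of $\mu_L$ is $O(L^{-k})$ and $h$ is locally integrable. So for each fixed $r$, the event $|X-Y|\le r$ contributes $O(L^{-k})$ to the last term. As $h\to0$ at infinity, $\E[\mu_L]\to I_*$.

\emph{Step 3: Conclusion.} The equivalence follows from $I\le I_*\le I_\infty$ and Theorem \ref{criterion}. In case (i), $|X-Y|>|\widetilde X-\widetilde Y|$ almost surely, so \eqref{marg} gives $\E[\mu]>I_*$ for every $\mu$. In case (ii), the last term of \eqref{expand} is at most $-c'L^{-\alpha}+O(L^{-k})$ with $c'>0$. Taking $\gamma>\alpha$ gives $\E[\mu_L]<I_*$ for large $L$.
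\end{proof}

\subsection{Existence without Symmetry or Confinement}\label{sub:shape}

For supercritical $K$ and $V=0$, the only remaining obstruction is escape towards one of the limits introduced in Section \ref{sub:escape}.

\begin{thm}\label{shape}
Let $V=0$ and let $K$ be supercritical for $D$. Then $\E$ has a global minimizer if and only if some $\mu$ of finite energy satisfies $\E[\mu]\le I(\theta)$ for all $\theta\in\Theta(D)$. A minimizer always exists if each $\theta\in\Theta(D)$ is zero almost everywhere outside some translate of $D$.
\end{thm}
\begin{proof}
The condition is necessary by Lemma \ref{limit}. Suppose from now on that there is no minimizer, and let $\mu_n$ be a minimizing sequence. By Lemma \ref{super}, $\Lambda>-\infty$ and $\inf_xG(x,t)\to+\infty$ as $|t|\to\infty$. Step 2 of the proof of Theorem \ref{criterion} does not use invariance, so it applies with $|x|_\Gamma$ replaced by $0$. It shows that \eqref{typeA} would force $\E[\mu_n]\to+\infty$.

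Hence, along a subsequence, $\PP(|K(X_n-Y_n)|<R)\ge c>0$, and $\mu_n(x_n+S_R)\ge c$ for suitable points $x_n$. If $(x_n)$ had a bounded subsequence, Proposition \ref{compact} would give a minimizer. So $|x_n|\to\infty$, and we may assume that $\ind{D-x_n}\to\theta$ weakly-*. Apply Proposition \ref{compact} to the translated measures, with $dm_n=\ind{D-x_n}dx$ and $dm_0=dx$. It gives a probability measure $d\mu_*=f\theta\,dx$ with $\E_\theta[\mu_*]\le I$. In particular $\theta\in\Theta(D)$ and $I(\theta)=I$. As $I$ is not attained, no $\mu$ satisfies $\E[\mu]\le I(\theta)$. This proves the equivalence.

Suppose finally that $\theta=0$ outside a translate of $D$. The Lebesgue density $\rho=f\theta$ of $\mu_*$ satisfies $\log\rho\le\log f$. By Theorem \ref{HLS}, a translate of $\mu_*$ has finite energy on $D$, and this energy is at most $\E_\theta[\mu_*]\le I$. This is a contradiction.
\end{proof}

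For example, a channel enlarged by any set of finite volume has a minimizer for every supercritical $K$. Half-spaces, wedges and paraboloids were shown in \cite{MF} to have none. We can now treat all convex domains.

\begin{corr}[Convex domains]\label{convex}
Let $V=0$, let $D$ be closed and convex, and let $K$ be regular and supercritical for $D$. Then $\E$ has a global minimizer if and only if $D$ is congruent to $F\times\R^k$ with $F$ compact and $0\le k\le d$.
\end{corr}
\begin{proof}
Such products have a minimizer by Corollary \ref{periodic}. Conversely, consider the recession cone $\{v:D+v\subset D\}$ \cite[Section 8]{Roc}. If it is a linear subspace $E$, then $D=(D\cap E^\perp)+E$. The set $D\cap E^\perp$ has trivial recession cone, so it is compact, and $D$ is a product as stated.

Otherwise there is $v$ with $D\subsetneq D-v$. The difference has positive volume, because $D$ is closed and $D-v$ is the closure of its interior. The sets $D-nv$ increase with $n$, and the indicator function of their union satisfies the hypothesis of Theorem \ref{escape}.
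\end{proof}

One might expect the containment condition in Theorem \ref{shape} to be necessary if minimizers are to exist for all reasonable potentials at once. The last result shows that it is not.

\begin{prop}
Let $V=0$ and $D=\{x\in\R^2:x_1\ge1,\ |x_2|\le1+x_1^{-1/4}\}$. Then $\Theta(D)$ consists of the translates of $\ind\Sigma$, where $\Sigma=\R\times[-1,1]$, and no translate of $\Sigma$ fits in $D$. Nevertheless, $\E$ has a global minimizer for every locally bounded, regular $K$ with $K(z)-2\nu\log|z|\to+\infty$ as $|z|\to\infty$.
\end{prop}
\begin{proof}
The description of $\Theta(D)$ is immediate. Adding a constant, we may assume $K\ge0$. The potential is supercritical for both $D$ and $\Sigma$. By Corollary \ref{periodic}, the strip $\Sigma$ has a minimizer $\mu$, with energy $I_\Sigma$. By Theorem \ref{shape} it suffices to prove $I<I_\Sigma$. The constants below do not depend on the large parameter $L$.

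Let $Q_L=[-L,L]\times[-1,1]$ and $\eps=\mu(Q_L^c)$. Let $\mu^L$ be the normalized restriction of $\mu$ to $Q_L$, and let $E_L$ be its energy. Fix $L_0$ with $\mu(Q_{L_0})\ge\frac34$. Since $e^{-\frac34K(z)}\le|z|^{-3/2}$ for large $|z|$, Lemma \ref{tail} applies on $\Sigma$ with $A=Q_{L_0}$, $B=Q_L$ and $J=CL^{-1/2}$. The interaction energy and entropy of $\mu^L$ are bounded in $L$, so the normalization changes them by $O(\eps)$. Hence
\[
E_L\le I_\Sigma+C_1\eps-\eps\log(\eps/J)\le I_\Sigma+e^{C_1-1}J=I_\Sigma+O(L^{-1/2}).
\]

The translate $D-(2L,0)$ contains $Q_L$ and the set $A_L=[0,1]\times(1,1+(3L)^{-1/4}]$. Apply \eqref{add} to $\mu^L$ and $A_L$, with Lebesgue measure as the reference measure. By \eqref{far} and the local boundedness of $K$, we can take $C_0$ independent of $L$. The choice $\alpha=e^{-C_0-1}|A_L|$ gives
\[
I\le I_\Sigma+O(L^{-1/2})-e^{-C_0-1}(3L)^{-1/4},
\]
which is less than $I_\Sigma$ for large $L$.
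\end{proof}

The half-strip $[1,\infty)\times[-1,1]$ has the same limits at infinity as this domain, but by Corollary \ref{convex} it has no minimizer for any of these potentials. So the set $\Theta(D)$ alone cannot decide existence.

\end{document}
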